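\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\lc}{\lambda_\circ}

\title{Sharp rates and exact constants for logistic regression\\ at every small noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
We study logistic regression constrained to a ball of radius $M\ge1$, with Gaussian covariates and noise-to-signal ratio $\sigma\in[0,1]$. The noise may be Gaussian, logistic, or follow another symmetric sub-exponential law. For $n\gtrsim p$, the direction of the estimator has error at most of order $\sqrt{(\sigma+1/M)p/n}+p/n$, and its inverse length has error at most of order $\sqrt{(\sigma+1/M)/n}+p/n$. These bounds contain no logarithms and hold whether or not the data are linearly separable. We then determine the error of the direction exactly. It equals a deterministic quantity, given by equations of Sur--Cand\`es type, up to a factor $1+O(p^{-1/5})$. The remainder is uniform in $n$, $\sigma$ and $M$, including at the separation threshold. In particular, for large $p$ the rate for the direction is attained for every choice of the parameters.

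\tableofcontents

\section{Introduction}
Let $p\geq2$ and let $x_1,\dots,x_n$ be independent $\mathcal N(0,I_p)$ vectors. We observe them together with the labels $y_i=\sign(x_i^T\beta^*+\sigma\epsilon_i)$, where $\beta^*\in S^{p-1}$ and $\sigma\in[0,1]$ are unknown. The $\epsilon_i$ are i.i.d., symmetric, independent of the covariates, and satisfy
\begin{equation}\label{eq:noise}
\Prob[\epsilon>u]\le e^{-u}\quad(u\ge0),\qquad \Prob[\epsilon>1]\ge 1/10.
\end{equation}
Standard Gaussian noise gives the probit model. Standard logistic noise gives the well-specified logistic model with parameter $\beta^*/\sigma$.

Write $\ell(u):=\log(1+e^{-u})$. For a radius $M\in[1,\infty)$, the logistic regression estimator is
\begin{equation}\label{eq:est}
\hat\gamma:=\argmin_{\|\gamma\|_2\le M}\sum_{i=1}^n\ell(y_ix_i^T\gamma).
\end{equation}
Its length is $\hat\tau:=\|\hat\gamma\|_2$ and its direction is $\hat\beta:=\hat\gamma/\hat\tau$. We denote the angle between $\hat\beta$ and $\beta^*$ by $\hat\theta$. The two classifiers disagree on a new point with probability $\hat\theta/\pi$.

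Let $\tau^*$ minimize $\tau\mapsto\E\,\ell(\tau yx^T\beta^*)$, with $\tau^*=\infty$ if $\sigma=0$. The target of $\hat\tau$ is $\tau_M:=\min\{\tau^*,M\}$, and $1/\tau_M$ is of order $\sigma+1/M$ (Lemma \ref{lem:target}).

\subsection{The problem}
Kuchelmeister and van de Geer \cite{KG} analyzed \eqref{eq:est} in the probit model. Put $\mu':=(p\log n+t)/n$ and suppose $M\ge1/\mu'$. Their Theorems 2.1.1 and 2.2.1 state that, with probability $1-O(e^{-t})$,
\begin{align}
\|\hat\beta-\beta^*\|_2&\lesssim\sqrt{\sigma\mu'},&|\hat\tau-\tau^*|&\lesssim\sqrt{\mu'/\sigma^3}&&\text{if }\mu'\lesssim\sigma\le1/\sqrt6,\label{eq:KG1}\\
\|\hat\beta-\beta^*\|_2&\lesssim\mu',&\hat\tau&\gtrsim1/\mu'&&\text{if }\sigma\le\mu'\lesssim1.\label{eq:KG2}
\end{align}
These are upper bounds with a logarithmic factor, and they leave open what the error actually is. The question is most delicate for $\sigma\lesssim p/n$. There the data are separable or nearly so, and the unconstrained estimator may not exist. We answer it first up to universal constants, and then with the exact leading constant.

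\subsection{Related results}
\paragraph{Finite samples.}
Chardon, Lerasle and Mourtada \cite{CLM} removed the logarithm from \eqref{eq:KG1} for logistic noise, under the condition $n\gtrsim(p+t)/\sigma$. Their result for misspecified models carries additional factors depending on $\sigma$. For logistic noise and $n\gtrsim p/\sigma$, Chen and Mazumdar \cite{CM} improved the bound on the length to
\[
|\hat\tau-\tau^*|\lesssim\sqrt{\frac{\log(n/\sigma)}{n\sigma^3}}+\frac{p\log(n/\sigma)}{n\sigma^2}.
\]
They also showed that the minimax rate for the length is $(n\sigma^3)^{-1/2}$. Both works concern the range in which the unconstrained estimator exists. Outside it, \eqref{eq:KG2} is the best bound we know for the direction of \eqref{eq:est}. Minimax lower bounds for the direction are due to Hsu and Mazumdar \cite{HM} for logistic noise, and the noiseless rate $p/n$ goes back to Long \cite{Long}. The log-likelihood ratio is controlled at every signal strength in \cite{CPZ}.

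\paragraph{Proportional asymptotics.}
If $\sigma$ is fixed and $p/n$ tends to a positive constant, much more is known. The threshold for separation was found in \cite{CS} and the limiting error in \cite{SC}. See \cite{SAH} for penalized estimators, \cite{TPT} for other links, and \cite{MRSY,DKT} for separable data. These limits are not uniform in $\sigma$ and $p/n$. Hence they do not describe the small noise problem, in which both quantities may vanish with $n$.

\paragraph{Methods.}
We use the convex Gaussian min-max theorem \cite{Gor,TOH,MM}. Writing the limiting equations as a convex problem in a Hilbert space is an idea of \cite{MRSY}, developed for unpenalized estimators in \cite{KB}. We localize along segments as in \cite{KG}. As in \cite{CM}, we extract the length from the radial first-order condition. The new part is a stability estimate for the convex problem that does not degenerate as $\sigma\to0$, $p/n\to0$ or $M\to\infty$.

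\subsection{Outline}
Section \ref{sec:main} states the two theorems and sketches their proofs. Section \ref{sec:geo} reduces the estimator to an auxiliary problem, and Section \ref{sec:conc} collects concentration inequalities. The auxiliary problem is analyzed in Section \ref{sec:aux}. The theorems are proved in Section \ref{sec:proofs}.

\subsection{Notation}
\begin{itemize}
\item $c,C,K,\dots$ are positive universal constants; $c$ and $C$ may change from line to line. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. A hypothesis such as $n\ge Cp$ refers to a large enough constant.
\item $d:=p-1$, $\kappa:=d/n$ and $\mu:=(p+t)/n$, where $t\ge1$. \emph{With high probability} means with probability at least $1-Ce^{-t}$.
\item $\psi(u):=-\ell'(u)=1/(1+e^u)$ and $H(u):=u\psi(u)$. The standard normal density is $\varphi$, and $u_\pm:=\max\{\pm u,0\}$.
\item $P$ is the law of $(z,g)$, where $z:=yx^T\beta^*$ and $g\sim\mathcal N(0,1)$ is independent of $z$. $P_n$ is the empirical measure of the pairs $(z_i,g_i)$, where the $g_i$ are independent of the data. We write $Qf$ for $\int f\,dQ$.
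\end{itemize}

\section{Main results}\label{sec:main}
\subsection{Rates}
\subsubsection{Statement of the result}
\begin{thm}\label{thm:rates}
Let $\sigma\in[0,1]$, $M\ge1$, $t\ge1$ and $n\ge C(p+t)$. With probability at least $1-Ce^{-t}$,
\begin{align*}
\|\hat\beta-\beta^*\|_2&\lesssim\sqrt{\Big(\sigma+\frac1M\Big)\frac{p+t}{n}}+\frac{p+t}{n},\\
\Big|\frac1{\hat\tau}-\frac1{\tau_M}\Big|&\lesssim\sqrt{\Big(\sigma+\frac1M\Big)\frac{t}{n}}+\frac{p+t}{n}.
\end{align*}
\end{thm}
If $\sigma\ge C\mu$ and $M\ge\tau^*$, this gives
\[
\|\hat\beta-\beta^*\|_2\lesssim\sqrt{\sigma\mu},\qquad|\hat\tau-\tau^*|\lesssim\sqrt{\frac{t}{n\sigma^3}}+\frac{p+t}{n\sigma^2}.
\]
This improves both parts of \eqref{eq:KG1}, and at a fixed confidence level it removes the logarithms from the bound of \cite{CM}. If $\sigma+1/M\lesssim\mu$, we get $\|\hat\beta-\beta^*\|_2\lesssim\mu$ and $\hat\tau\gtrsim1/\mu$. This is \eqref{eq:KG2} without the logarithm.

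\subsubsection{Idea of the proof}
Write $\gamma=a\beta^*+w$ with $w\perp\beta^*$, and let $s=\|w\|_2$. Gaussian comparison replaces the margins $y_ix_i^T\gamma$ by $az_i+sg_i+u_i$, where $u$ is an arbitrary vector of length about $s\sqrt d$ or less. The dimension now enters only through this length, so no covering argument is needed. We work with the coordinates $T=1/a$ and $\delta=s/a$. To bound the loss from below, it suffices to count the pairs $(z_i,g_i)$ in a few fixed regions of the plane.

\subsection{Exact constants}
\subsubsection{Statement of the result}
Consider the deterministic convex problem
\begin{equation}\label{eq:pop}
\text{minimize }P\ell(az+sg+u)\quad\text{subject to}\quad s\ge0,\quad a^2+s^2\le M^2,\quad Pu^2\le\kappa s^2,
\end{equation}
over $a,s\in\R$ and $u\in L^2(P)$. By Lemma \ref{lem:kkt} it has a unique solution, and $u=b\lambda$ for some $b>0$. Here $\lambda$ is defined by $\lambda=\psi(az+sg+b\lambda)$, and for some $\eta\ge0$,
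\begin{equation}\label{eq:kkt}
b^2P\lambda^2=\kappa s^2,\qquad P\lambda z=\eta a,\qquad P\lambda g+\frac{\kappa s}{b}=\eta s,\qquad\eta(M^2-a^2-s^2)=0.
\end{equation}
For $\eta=0$ and logistic noise, these are the equations of \cite{SC}, in a parametrization close to that of \cite{KB}. Let $\bar\tau$ and $\bar\theta$ be the polar coordinates of the solution $(a,s)$. They depend only on $\kappa$, $\sigma$, $M$ and the law of $\epsilon$.

\begin{thm}\label{thm:exact}
Let $\sigma\in[0,1]$, $M\ge1$, $p\ge C$ and $n\ge Cp$. Then
\[
\bar\theta\asymp\sqrt{\Big(\sigma+\frac1M\Big)\frac pn}+\frac pn.
\]
Moreover, for $1\le t\le p^{1/5}$, with probability at least $1-Ce^{-t}$,
\[
\Big|\frac{\hat\theta}{\bar\theta}-1\Big|\lesssim\Big(\frac tp\Big)^{1/5},\qquad
\Big|\frac1{\hat\tau}-\frac1{\bar\tau}\Big|\lesssim\sqrt{\Big(\sigma+\frac1M\Big)\frac tn}+\Big(\frac tp\Big)^{1/5}\frac pn.
\]
\end{thm}
Thus $\hat\theta/\bar\theta\to1$ in probability along \emph{any} sequence of problems with $p\to\infty$ and $n\ge Cp$. The sample size may grow arbitrarily fast, the noise may vanish at any speed, and no distance from the separation threshold is required.

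The theorem also supplies a matching lower bound. With probability at least $1-C\exp(-p^{1/5})$, the error of the direction is of the same order as the bound in Theorem \ref{thm:rates} with $t=1$. In particular, the estimator attains the rate $\sqrt{\sigma p/n}+p/n$ if and only if $M\gtrsim1/(\sigma+p/n)$. For the length, centering at $\bar\tau$ instead of $\tau_M$ removes the term $p/n$ to leading order.

\begin{rem}
We do not claim that the exponent $1/5$ or the range of $t$ is optimal. We expect the relative fluctuations of $\hat\theta$ to be of order $p^{-1/2}$, but do not prove this. The matching lower bound is proved for the direction, and only for $p$ above a universal constant.
\end{rem}

\subsubsection{Idea of the proof}
The minimal loss may fluctuate on a much larger scale than the one that determines $\hat\theta$. It may also be exponentially small in $M$. We therefore never approximate its value. Instead, Gaussian isoperimetry converts its fluctuations into a small change of $\kappa$ (Proposition \ref{prop:transfer}).

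We then expand the auxiliary loss around the solution of \eqref{eq:pop} for a slightly smaller $\kappa$. Strict convexity has two sources, the loss and the constraint on $u$. Together they control $(T,\delta)$ on the scale of $\delta$, in all regimes. Near the separation threshold, a few very negative margins could dominate the loss. We remove them at a small cost in the constraint.

\subsection{Consequences for linear separation}
Separable data force $\hat\tau=M$. Taking $M=2\tau^*$ in Theorem \ref{thm:rates} shows that the data are separable with probability at most $Ce^{-t}$ if $\sigma\ge C\mu$. This removes the logarithm from \cite[Proposition 2.3.1]{KG}. For logistic noise it was shown in \cite{CLM}.

As $M\to\infty$, $\hat\beta$ converges to the direction of the unconstrained estimator if that exists, and to the max-margin direction otherwise \cite{RZH}. By Fatou's lemma, this limit has error at most $C(\sqrt{\sigma\mu}+\mu)$ with high probability, for every $\sigma\in[0,1]$.

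\section{Geometry \& Gaussian comparison}\label{sec:geo}
\subsection{The margins}
The component of $y_ix_i$ orthogonal to $\beta^*$ is standard Gaussian and independent of $z_i$. Identify $(\beta^*)^\perp$ with $\R^d$. The vector of margins of $\gamma=a\beta^*+w$ is then $az+Gw$, where $G$ is an $n\times d$ standard Gaussian matrix independent of $z=(z_i)_i$. We write $(\hat a,\hat s)$ for the value of $(a,\|w\|_2)$ at $\hat\gamma$.

Each $z_i$ has density $f(z)=2\varphi(z)\Prob[\sigma\epsilon<z]$. By \eqref{eq:noise},
\begin{equation}\label{eq:dens}
\varphi(z)\le f(z)\le1\quad(z>0),\qquad f(z)\le e^{z/\sigma}\quad(z<0).
\end{equation}

\begin{lem}\label{lem:target}
We have $1/\tau_M\asymp\sigma+1/M$. Moreover $PH(\tau_Mz)\ge0$, with equality if $\tau_M=\tau^*$.
\end{lem}
\begin{proof}
The function $\tau\mapsto Pz\psi(\tau z)=P|z|\psi(\tau|z|)-Pz_-$ is decreasing and $1$-Lipschitz, and its root is $\tau^*$. This gives the second claim. Its value at $0$ is $Pz/2\gtrsim1$, by \eqref{eq:noise} and $\sigma\le1$. Hence $\tau^*\gtrsim1$. As $|z|$ is half-normal, $P|z|\psi(\tau|z|)\asymp\tau^{-2}$ for $\tau\gtrsim1$. Finally, \eqref{eq:noise} gives $Pz_-\asymp\sigma^2$, so $1/\tau^*\asymp\sigma$.
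\end{proof}

\subsection{The auxiliary problem}
Let $Q\in\{P,P_n\}$ and $q>0$. A triple $(a,s,u)$ with $u\in L^2(Q)$ is \emph{$q$-admissible} if
\[
s\ge0,\qquad\tau^2:=a^2+s^2\le M^2,\qquad Qu^2\le qs^2.
\]
Its \emph{margin} is $m:=az+sg+u$ and its \emph{loss} is $Q\ell(m)$. We call it \emph{stationary} if $QH(m)\ge0$, with equality in case $\tau<M$. Differentiating \eqref{eq:est} along the ray through $\hat\gamma$ shows that the margins of $\hat\gamma$ satisfy this condition.

For $a>0$ we put $T:=1/a$, $\delta:=s/a$ and $v:=Tu$. Then
\[
Tm=z+\delta g+v,\qquad Qv^2\le q\delta^2,\qquad 1/\tau=T/\sqrt{1+\delta^2}.
\]
We use two facts repeatedly. The first is the self-concordance inequality $|\ell'''|\le\ell''$, see \cite{Bach}. It gives $\ell''(m_0+x)\ge\ell''(m_0)e^{-|x|}$. Integrate twice and use $e^{-x}-1+x\ge\min\{x^2,x\}/3$ for $x\ge0$. With $\Delta:=T(m-m_0)$, we obtain
\begin{equation}\label{eq:expand}
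T\big(\ell(m)-\ell(m_0)\big)\ge-\psi(m_0)\Delta+D,\qquad D:=\tfrac13\ell''(m_0)\min\{\Delta^2/T,|\Delta|\}.
\end{equation}

The second is the \emph{segment argument}. Fix an admissible reference triple with $a>0$. The admissible triples with at most the same loss form a convex set. Let $r$ be a continuous function of $(T,\delta)$ that tends to infinity with $T$, and suppose $r<R$ at the reference. If no triple in the convex set has $a>0$ and $r=R$, then all of them have $a>0$ and $r<R$.

\subsection{From the auxiliary problem to the estimator}
We use the convex Gaussian min-max theorem in the form given in \cite[Corollary G.1]{MM}. Let $\mathcal D$ and $\mathcal Y\subset\R^n$ be compact sets, where the points of $\mathcal D$ are pairs $(w,x)$ with $w\in\R^d$. Let $F$ be continuous, and let $g\in\R^n$ and $h\in\R^d$ be independent standard Gaussian vectors. Put
\begin{align*}
\Phi&:=\min_{(w,x)\in\mathcal D}\max_{y\in\mathcal Y}\big\{y^TGw+F(w,x,y)\big\},\\
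\phi&:=\min_{(w,x)\in\mathcal D}\max_{y\in\mathcal Y}\big\{\|w\|_2\,g^Ty+\|y\|_2\,h^Tw+F(w,x,y)\big\}.
\end{align*}
Then $\Prob[\Phi\le c]\le2\Prob[\phi\le c]$ for all $c\in\R$. If $\mathcal D,\mathcal Y$ are convex and $F$ is convex-concave, then also $\Prob[\Phi\ge c]\le2\Prob[\phi\ge c]$.

\begin{prop}\label{prop:transfer}
Let $\rho:=\sqrt{2t}$, $q\ge(\sqrt d+\rho)^2/n$ and $Q=P_n$. Fix an open set $A\subset\R^2$, a point $(a_0,s_0)$ with $s_0\ge0$ and $a_0^2+s_0^2\le M^2$, and a function $u_0(z,g)$. If $s_0>0$, assume $\sqrt d\ge4\rho$. Suppose that with high probability:
\begin{itemize}
\item[(a)] $nP_nu_0^2\le s_0^2(\sqrt d-4\rho)^2$;
\item[(b)] every stationary $q$-admissible triple with $P_n\ell(m)\le P_n\ell(a_0z+s_0g+u_0)$ has $(a,s)\in A$.
\end{itemize}
Then $(\hat a,\hat s)\in A$ with high probability.
\end{prop}
\begin{proof}
Condition on $z$, and write $L(m):=\sum_i\ell(m_i)$. Let $S$ be a closed set of points $(a,s,m)$ with $s\ge0$ and $a^2+s^2\le M^2$. Define the events
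\begin{align*}
\mathcal P(S)&:=\{\exists\,(a,w):(a,\|w\|_2,az+Gw)\in S\},\\
\mathcal A(S)&:=\{\exists\,(a,s,m)\in S:\|m-az-sg\|_2\le s\|h\|_2\}.
\end{align*}
Apply the min-max theorem to $y^T(Gw+az-m)$, with $\|y\|_2\le1$, $(a,\|w\|_2,m)\in S$ and $\|m\|_2\le R$. Optimizing over $y$ and over the direction of $w$ gives
\[
\Phi=\min\|Gw+az-m\|_2,\qquad\phi=\min\big(\|az+sg-m\|_2-s\|h\|_2\big)_+.
\]
Take $c=0$ and let $R\to\infty$. This yields
\begin{equation}\label{eq:gordon}
\Prob[\mathcal P(S)]\le2\Prob[\mathcal A(S)].
\end{equation}
For $S_l:=\{(a,s,m):L(m)\le l\}$ the problem is convex-concave. Letting $c\downarrow0$ and then $R\to\infty$ gives $\Prob[\mathcal P(S_l)^c]\le2\Prob[\mathcal A(S_l)^c]$.

Next we find a level $l=l(z)$ such that, with high probability,
\begin{equation}\label{eq:level}
L(\hat az+G\hat w)\le l\qquad\text{and}\qquad l\le L(a_0z+s_0g+u_0).
\end{equation}
If $s_0=0$, take $l=L(a_0z)$. Otherwise put
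\[
V_r(g):=\min\{L(a_0z+s_0g+u):\|u\|_2\le s_0r\},\qquad r:=\sqrt d-3\rho,
\]
and let $l$ be the lower median of $V_r(g)$ given $z$. If $\|g-g'\|_2\le\rho$, then $V_{r+\rho}(g)\le V_r(g')\le V_{r-\rho}(g)$. By Gaussian isoperimetry \cite{BLM}, with probability at least $1-2e^{-t}$,
\[
V_{r+\rho}(g)\le l\le V_{r-\rho}(g).
\]
The right inequality and (a) give the second part of \eqref{eq:level}. Also $\|h\|_2\ge\sqrt d-2\rho=r+\rho$ with probability at least $1-e^{-t}$. So the left inequality shows that $\mathcal A(S_l)$ has high probability. Hence so does $\mathcal P(S_l)$, which is the first part of \eqref{eq:level}.

Finally, let $S$ be the closed set of stationary points $(a,s,m)$ with $L(m)\le l$ and $(a,s)\notin A$. With high probability $\|h\|_2\le\sqrt d+\rho$. By (b) and \eqref{eq:level}, $\mathcal A(S)$ has probability at most $Ce^{-t}$. Now apply \eqref{eq:gordon} and the first part of \eqref{eq:level}.
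\end{proof}

\section{Concentration}\label{sec:conc}
For a fixed set $B$ with $nP(B)\ge8t$, Chernoff's bound gives $P_n(B)\ge P(B)/2$ with probability at least $1-e^{-t}$. For functions we use the following standard bound.

\begin{lem}\label{lem:moment}
Let $j\in\{1,2\}$, and suppose that $P|\xi|^k\le C^k(k!)^jV$ for all $k\ge2$. Then with high probability $|(P_n-P)\xi|\lesssim\sqrt{Vt/n}+t^j/n$.
\end{lem}
\begin{proof}
For $j=1$ this is Bernstein's inequality \cite[Theorem 2.10]{BLM}. Let $j=2$ and let $k$ be even. Symmetrizing and expanding the power gives
\[
\E\,|n(P_n-P)\xi|^k\le C^kk!\sum_{l\le k/2}\frac{(nV)^l}{l!}\sum_{\substack{k_1+\dots+k_l=k\\k_i\ge2}}\ \prod_ik_i!.
\]
The inner sum has at most $2^k$ terms, each at most $4^k(k-2l)!$. Moreover $1/l!\le e^kk^{-l}$. So the right side is at most $C^kk^{2k}\sum_{l\le k/2}(nV/k^3)^l\le C^k(k^2+\sqrt{nVk})^k$. Apply Markov's inequality with $k=2\lceil t\rceil$.
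\end{proof}

Let $\omega>0$ satisfy $\sigma\lesssim\omega\lesssim1$. We call $\xi(z,g)$ \emph{$\omega$-local of order $j$} if
\[
|\xi|\lesssim E_j\min\{1,e^{C|g|-cz_+/\omega}\},\qquad E_1:=1+\frac{z_-}\omega+g^2,\quad E_2:=\Big(1+\frac{z_-}\omega+|g|\Big)^2.
\]
By \eqref{eq:dens}, $Pe^{-cz_+/\omega}(1+z_-/\omega)^k\le C^kk!\,\omega$ for $k\ge1$. Also $Pe^{C|g|}g^{2k}\le C^kk!$. By independence, a local function of order $j$ satisfies $P|\xi|^k\le C^k(k!)^j\omega$ for all $k\ge1$. Hence, if $t^{2j-1}\lesssim n\omega$, then with high probability
\begin{equation}\label{eq:local}
|(P_n-P)\xi|\lesssim\sqrt{\omega t/n}\qquad\text{and}\qquad P_n|\xi|\lesssim\omega.
\end{equation}

\section{Analysis of the auxiliary problem}\label{sec:aux}
In this section $Q$ is either $P$ or $P_n$. For $Q=P$, statements made with high probability hold deterministically. For $Q=P_n$, each proof uses concentration only for a bounded number of fixed functions and sets, and we work on the intersection of these events.

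\subsection{Coarse localization}
\begin{lem}\label{lem:coarse}
There is a constant $K_1$ such that the following holds for $q\le c$, with $t\le nq$ if $Q=P_n$. Put $T_0:=1/\tau_M$ if $1/\tau_M\ge K_1q$, and $T_0:=1/\tau_M+q$ otherwise. With high probability, every $q$-admissible triple with $Q\ell(m)\le Q\ell(z/T_0)$ has $a>0$ and satisfies:
\begin{itemize}
\item[(i)] if $1/\tau_M\ge K_1q$, then $r:=\delta+|T-T_0|\lesssim\sqrt{T_0q}$ and $r\le T_0/3$;
\item[(ii)] if $1/\tau_M<K_1q$, then $T+\delta\lesssim q$.
\end{itemize}
\end{lem}
\begin{proof}
We use the segment argument with the reference $(1/T_0,0,0)$. Put $m_0:=z/T_0$ and $\lambda:=\psi(m_0)$. The functions $\ell(m_0)$, $\lambda^2$, $\lambda g$ and $\lambda m_0$ are $T_0$-local of order $1$.

(i) Suppose that $r=K\sqrt{T_0q}$ for a large constant $K$. If $K_1\ge9K^2$, then $r\le T_0/3$. In \eqref{eq:expand} we have $\Delta=\delta g+v-(T-T_0)m_0$.

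We have $P\lambda g=0$ and $(T-T_0)P\lambda m_0\ge0$. Indeed, by Lemma \ref{lem:target}, either $P\lambda m_0=0$, or $P\lambda m_0\ge0$ and $T\ge1/M=T_0$. So \eqref{eq:local} and Cauchy--Schwarz give
\[
Q\lambda\Delta\le Cr\sqrt{T_0t/n}+\sqrt{Q\lambda^2}\sqrt{q}\,\delta\le Cr\sqrt{T_0q}.
\]

The two sets $\{T_0\le z\le2T_0,\ \pm g\ge1\}$ have $Q$-measure at least $cT_0$. On one of them, $\delta g$ and $-(T-T_0)m_0$ have the same sign, so their sum has modulus at least $r$. By Markov's inequality, $Q(|v|>r/2)\le4q\le cT_0/2$ if $K_1$ is large. Hence, on a set of measure at least $cT_0/2$, we have $|\Delta|\ge r/2$ and $m_0\in[1,2]$. This gives $QD\ge cr^2$.

By \eqref{eq:expand}, $0\ge cr^2-Cr\sqrt{T_0q}$, with constants not depending on $K$. This is false for large $K$.

(ii) Suppose that $T+\delta=R:=KT_0$ for a large constant $K$. For small $q$ we have $R\le1$. The set $B:=\{0\le z\le R/4,\ g\le-1\}$ satisfies $Q(B)\ge cR\ge16q$. Since $\ell(m)\ge\log2-m/2$, we have $T\ell(m)\ge3R/8-v/2$ on $B$. Therefore
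\[
R\,Q\ell(m)\ge T\,Q\ell(m)\ge\frac{3R}8Q(B)-\frac R2\sqrt{qQ(B)}\ge\frac R4Q(B).
\]
So $Q\ell(m)\ge cKT_0$. For large $K$, this contradicts $Q\ell(m_0)\le CT_0$.
\end{proof}

\subsection{The length}
For stationary triples, the bound on $T$ can be improved. We allow a general reference, since the lemma is used for both theorems.

\begin{lem}\label{lem:length}
Let $\nu\in(0,1]$ and $\sigma+q\lesssim T_0\lesssim1$. If $Q=P_n$, let $t\le nq$ and $nT_0\ge Ct$. Fix $m_0=(z+\delta_0\zeta)/T_0$, where $0\le\delta_0\le T_0$ and $\zeta=\zeta(z,g)$ satisfies $0\le\zeta-g\lesssim1$. Assume that
\begin{itemize}
\item $\tau_0:=\sqrt{1+\delta_0^2}/T_0\le M$, and $PH(m_0)\ge0$ with equality if $\tau_0<M$;
\item $\delta_0+|PH'(m_0)\zeta|\lesssim\sqrt{T_0q}$.
\end{itemize}
Then the following holds with high probability. Consider a stationary triple with $a>0$ and $\tau\le M$, and write $Tm=z+\delta\zeta+v'$ and $r:=|\delta-\delta_0|+|T-T_0|$. If $r\le T_0/3$, $r\lesssim\nu\sqrt{T_0q}$ and $Qv'^2\lesssim\nu^2T_0q^2$, then
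\[
|1/\tau-1/\tau_0|\lesssim B:=\sqrt{T_0t/n}+\nu q.
\]
\end{lem}
\begin{proof}
We have $m=m_0+x+v'/T$, where
\[
x:=\frac{(\delta-\delta_0)\zeta-(T-T_0)m_0}{T},\qquad|x|\le\frac rT(|\zeta|+|m_0|),\qquad\frac rT\le\frac12.
\]
Note that $|H'(u)|\lesssim e^{-u_+/2}$ and $|H''(u)|\lesssim e^{-|u|/2}$. Every point between $m_0$ and $m_0+x$ has modulus at least $(|m_0|-|\zeta|)/2$. If $m_0>0$, the point itself is at least $(m_0-|\zeta|)/2$. Put $\Xi:=(1+g^2)\min\{1,e^{(|\zeta|-(m_0)_+)/8}\}$. Taylor's formula, first in $v'/T$ and then in $x$, gives
\[
|H(m)-H(m_0)-H'(m_0)x|\lesssim\frac{r^2}{T_0^2}\Xi+\frac{|v'|}{T_0}\sqrt\Xi+\frac{v'^2}{T_0^2}.
\]
The functions $\Xi$, $H(m_0)$ and $H'(m_0)\zeta$ are $T_0$-local of order $1$. So the $Q$-mean of the right side is $O(\nu q)$. Likewise,
\[
|\delta-\delta_0|\,|QH'(m_0)\zeta|/T\lesssim\nu q,\qquad|(Q-P)H(m_0)|\lesssim\sqrt{T_0t/n}.
\]
Using $uH'(u)=H(u)-u^2\ell''(u)$, we obtain
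\[
QH(m)=\frac{T_0}TPH(m_0)+(T-T_0)\frac{Q\,m_0^2\ell''(m_0)}T+O(B).
\]
On $\{T_0\le z\le2T_0,\ 0\le g\le1\}$ we have $m_0\in[1,C]$. Hence the factor multiplying $T-T_0$ is at least $c$.

If $\tau>\tau_0$, then $PH(m_0)=0\le QH(m)$, so $T-T_0\ge-CB$. If $\tau<\tau_0$, then $QH(m)=0\le PH(m_0)$, so $T-T_0\le CB$. In both cases the claim follows from
\begin{equation}\label{eq:convert}
\frac1\tau-\frac1{\tau_0}=\frac{T-T_0}{\sqrt{1+\delta^2}}+O\big(T_0|\delta^2-\delta_0^2|\big),
\end{equation}
since $|\delta^2-\delta_0^2|\lesssim\nu q$.
\end{proof}

\subsection{The deterministic solution}
\begin{lem}\label{lem:kkt}
Problem \eqref{eq:pop} has a unique solution. It has $s>0$ and $u=b\lambda$, where $b>0$ and $\lambda=\psi(m)$. It satisfies \eqref{eq:kkt} and is stationary.
\end{lem}
\begin{proof}
The objective is convex and continuous on a closed, bounded, convex subset of a Hilbert space. So a minimizer exists. Suppose it has $s=0$, and put $\lambda=\psi(az)$. Move to the triple
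\[
\big(a\sqrt{1-s'^2/M^2},\ s',\ s'\sqrt\kappa\,\lambda/\sqrt{P\lambda^2}\big).
\]
The loss changes by $-s'\sqrt{\kappa P\lambda^2}+O(s'^2)$, which is negative for small $s'>0$. Hence $s>0$.

The gradient in $u$ is $-\lambda\ne0$. So $u=b\lambda$ with $b>0$ and $b^2P\lambda^2=\kappa s^2$. Optimality among the admissible triples $(a',s',s'u/s)$ gives the remaining equations in \eqref{eq:kkt}. They imply $PH(m)=P\lambda m=\eta\tau^2$, which is stationarity.

By strict convexity of $\ell$, two minimizers have the same margin. Then $(a-a')z+(s-s')g=(b'-b)\lambda$ is bounded, which forces $a=a'$ and $s=s'$.
\end{proof}

We now find the order of magnitude of the solution. Put
\[
X:=az+sg,\qquad\omega:=T+\delta,\qquad W:=1+s=\frac\omega T,\qquad\lc:=\frac W{W+b},\qquad\Lambda:=1+\log\frac1\lc.
\]
The relevant observations are those with $X$ of order $W$. They have probability of order $\omega$, and $\lambda$ is of order $\lc$ on them.

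Since $X=\log\frac{1-\lambda}\lambda-b\lambda$, we can regard $\lambda=\lambda(X)$ as a smooth decreasing function of $X$. It satisfies $\lambda(x)\le\min\{1,e^{-x}\}$ and $\lambda(x+1)\ge\lambda(x)/e$.

\begin{lem}\label{lem:orders}
For $\kappa\le c$, the solution of \eqref{eq:pop} has $a>0$ and satisfies:
\begin{itemize}
\item[(a)] $\omega\asymp\sigma+1/M+\kappa$ and $\delta^2\asymp\kappa\omega$. In particular $s^2/W^2\asymp\kappa/\omega$ and $\delta\gtrsim\kappa$.
\item[(b)] $\Lambda\lesssim W\asymp1+b\lc$, $\ b\lc\asymp\kappa W/\omega$ and $P\lambda^2\asymp\lc^2\omega$. If $s\le1$, then $b\asymp s^2$.
\item[(c)] The function $Y:=(1+X_-/W)e^{-X_+/(4W)}$ is $\omega$-local of order $1$, and $Y^2$ and $Yg$ are $\omega$-local of order $2$. Moreover,
\[
\lambda\lesssim\lc Y,\qquad\lambda m_+\lesssim\Lambda\lc Y,\qquad b\lambda/s\lesssim Y,\qquad b\lambda+m_-\lesssim WY.
\]
\end{itemize}
\end{lem}
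\begin{proof}
(a) Apply Lemma \ref{lem:coarse} with $Q=P$ and $q=\kappa$. It gives $a>0$, $\omega\lesssim1/\tau_M+\kappa$ and $\delta^2\lesssim\kappa(1/\tau_M+\kappa)$. It also gives $T\asymp1/\tau_M$ if $1/\tau_M\ge K_1\kappa$. It remains to prove $\delta^2\gtrsim\kappa\omega$. Indeed, this implies $\delta\gtrsim\kappa$, and so $\omega\gtrsim1/\tau_M+\kappa$ in both cases.

By \eqref{eq:kkt}, $\sqrt{\kappa P\lambda^2}=\kappa s/b=P\lambda(\delta z-g)$. The form of the density $f$ means that $PF(z)=\E\int_{\sigma\epsilon}^\infty2\varphi(z)F(z)\,dz$. Integrate by parts in $z$ and in $g$. The terms containing $\lambda'$ cancel because $\delta a=s$, and only the boundary term remains:
\begin{equation}\label{eq:stein}
\sqrt{\kappa P\lambda^2}=2\delta I,\qquad I:=\E\big[\varphi(\sigma\epsilon)\lambda(a\sigma\epsilon+sg)\big].
\end{equation}
Let $0\le y\le\omega$. Then $ay\le1+s$, so $\lambda(x+s)\le e\lambda(x+ay)$ for all $x$. Shift $g$ by one and apply Cauchy--Schwarz:
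\begin{align*}
I^2&=\Big(\E\big[\varphi(\sigma\epsilon)\lambda(a\sigma\epsilon+sg+s)e^{-g-1/2}\big]\Big)^2\\
&\lesssim\E\big[\varphi(\sigma\epsilon+y)\lambda(a(\sigma\epsilon+y)+sg)^2\big]\cdot\E\Big[\frac{\varphi(\sigma\epsilon)^2}{\varphi(\sigma\epsilon+y)}e^{-2g}\Big].
\end{align*}
The last factor is bounded, since $\varphi(x)^2/\varphi(x+y)\le e^{y^2}$. Integrating over $y\in[0,\omega]$ gives $\omega I^2\lesssim P\lambda^2$. Together with \eqref{eq:stein}, this proves $\delta^2\gtrsim\kappa\omega$.

(b) Let $L:=\log(1+b)$. We claim that $b\lambda\gtrsim L$ on $\{0\le X\le1+L/2\}$. If $m\ge1+3L/4$, this follows from $b\lambda=m-X$. Otherwise $b\lambda\gtrsim b(1+b)^{-3/4}\gtrsim L$.

Since $\delta\lesssim1$, the density of $z+\delta g=TX$ is at least $c$ on $[0,1]$. Hence
\[
L^2\min\{1,T(1+L)\}\lesssim b^2P\lambda^2=\kappa s^2\lesssim\omega W^2=TW^3.
\]
Whichever term attains the minimum, we get $L\lesssim W$. Thus $\Lambda\le1+L\lesssim W$.

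Note that
\begin{equation}\label{eq:XW}
X_-/W\le z_-/\omega+|g|,\qquad X_+/W\ge z_+/\omega-|g|.
\end{equation}
So $\lambda\le e^{-X_+}$ is $\omega$-local, and $P\lambda^2\lesssim\omega$.

If $s\le1$, then $L\lesssim1$, so $b\lesssim1$ and $\lc\asymp1$. Then $\lambda\gtrsim1$ on $\{0\le X\le1\}$, which gives $P\lambda^2\asymp\omega$. Hence $b^2\asymp\kappa s^2/\omega$, that is, $b\asymp s^2\asymp\kappa/\omega$.

If $s>1$, then $\omega\asymp\kappa$ by (a). Hence $b^2=\kappa s^2/P\lambda^2\gtrsim W^2$, and $b\lc\asymp W$.

In both cases $b\lc\asymp\kappa W/\omega$ and $1+b\lc\asymp W$. Finally, $P\lambda^2=\kappa s^2/b^2\asymp\lc^2\omega$ by (a).

(c) Locality follows from \eqref{eq:XW}. Suppose $X\le0$ and $\lambda>\lc$. Then $m\le\log(1/\lc)\lesssim W$, so $(W+b)\lambda\le W+m-X\lesssim W+X_-$. Thus $\lambda\lesssim\lc(1+X_-/W)$ for all $X\le0$.

For $X\ge0$ we have $\lambda\le\min\{\lambda(0),e^{-X}\}$. If $X\ge2\log(1/\lc)$, then $e^{-X}\le\lc e^{-X/2}$, and otherwise $X\lesssim W$. Altogether,
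\[
\lambda\lesssim\lc(1+X_-/W)e^{-X_+/(2W)}\le\lc Y.
\]
Next, $\lambda m_+\le\lambda\log(1/\lambda)\le\Lambda\lambda+\sqrt{\lambda\lc}\lesssim\Lambda\lc Y$. The last two bounds follow from $b\lc\le W$, from $b\lc/s\asymp\sqrt{\kappa/\omega}\lesssim1$, and from $m\ge X$.
\end{proof}

\subsection{Sharp localization}
\begin{prop}\label{prop:sharp}
Let $p\ge C$, $n\ge Cp$, $1\le t\le p^{1/5}$ and $\nu:=(t/p)^{1/5}$. There is a constant $K_0$ with the following property. Let $(a_0,s_0,b\lambda)$ solve \eqref{eq:pop} with $\kappa$ replaced by $\kappa_0:=(1-K_0\nu^2)\kappa$, and let $T_0,\delta_0,\tau_0$ be its coordinates. There is a function $u_0(z,g)$, not depending on $Q$, such that with high probability:
\begin{itemize}
\item[(a)] $Qu_0^2\le(1-\nu^2)\kappa s_0^2$.
\item[(b)] Every stationary $(1+\nu^2)\kappa$-admissible triple with $Q\ell(m)\le Q\ell(a_0z+s_0g+u_0)$ has $a>0$ and
\[
|\delta-\delta_0|\lesssim\nu\delta_0,\qquad|1/\tau-1/\tau_0|\lesssim\sqrt{(\sigma+1/M)t/n}+\nu\kappa.
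\]
\end{itemize}
\end{prop}
\begin{proof}
Since $p$ is large, $\nu$ is as small as we wish, and $\kappa_0\ge\kappa/2$. We use Lemma \ref{lem:orders} and its notation for the solution at $\kappa_0$, whose margin we call $m_0$. Put $\zeta:=g+b\lambda/s_0$, so that $T_0m_0=z+\delta_0\zeta$.

We have $t^3\lesssim n\omega$ and $\sqrt{\omega t/n}\asymp\nu^{5/2}\delta_0$. So \eqref{eq:local} and Lemma \ref{lem:orders} give
\begin{equation}\label{eq:dev}
\begin{aligned}
Qb^2\lambda^2&=\kappa_0s_0^2\big(1+O(\nu^{5/2})\big),&|(Q-P)\lambda\zeta|&\lesssim\lc\nu^{5/2}\delta_0,\\
|(Q-P)\lambda(m_0)_+|&\lesssim\Lambda\lc\nu^{5/2}\delta_0,&|(Q-P)\lambda m_0|&\lesssim W\lc\nu^{5/2}\delta_0.
\end{aligned}
\end{equation}

\paragraph{Step 1: negative margins and the choice of $u_0$.}
Let $J:=(m_0)_-$ and $y:=\Lambda/W$. We have $P\lambda m_0\ge0$, and $\lambda\ge1/2$ on $\{J>0\}$. Hence
\[
PJ\le2P\lambda(m_0)_+\lesssim\Lambda\lc\omega\le yW\omega.
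\]
Since $J\lesssim WY$, H\"older's inequality gives, for $k\ge1$,
\begin{equation}\label{eq:holder}
P\frac JWY^k\lesssim\Big(P\frac JW\Big)^{4/5}\big(PY^{5k+1}\big)^{1/5}\le C^kk!\,y^{4/5}\omega.
\end{equation}

\emph{Case 1: $y\ge\nu^{5/2}$.} Put $u_0:=b\lambda$. By \eqref{eq:holder}, the function $\lambda J/(\lc W)$ satisfies the hypothesis of Lemma \ref{lem:moment} with $j=2$ and $V=y^{4/5}\omega$. Therefore
\[
|(Q-P)\lambda J|\lesssim\Lambda\lc\Big(y^{-3/5}\nu^{5/2}\delta_0+\frac{t^2}{ny}\Big).
\]
As $t\le p^{1/5}$, we have $t^2/p\le\nu^{15/4}$. Also $p/n\lesssim\delta_0$. With \eqref{eq:dev}, it follows that
\begin{equation}\label{eq:case1}
|(Q-P)\lambda m_0|\lesssim\Lambda\lc\nu\delta_0.
\end{equation}

\emph{Case 2: $y<\nu^{5/2}$.} Then $W>2$, so $s_0\asymp W$ and $\omega\asymp\delta_0\asymp\kappa$. Put $u_0:=b\lambda+J$, which has margin $(m_0)_+$. We have
\[
0\le u_0^2-b^2\lambda^2=J(2b\lambda+J)\lesssim WJY\lesssim W^2Y^2.
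\]
By \eqref{eq:holder} and \eqref{eq:local},
\[
Q(u_0^2-b^2\lambda^2)\lesssim W^2(y^{4/5}\omega+\nu^{5/2}\delta_0)\lesssim\nu^2\kappa s_0^2.
\]

In both cases $Qu_0^2\le(1+C_0\nu^2)\kappa_0s_0^2$, where $C_0$ does not depend on $K_0$. Taking $K_0:=C_0+1$ proves (a).

Let $\Gamma:=\ell(m_0)-\ell(a_0z+s_0g+u_0)\ge0$, which vanishes in Case 1. In Case 2, consider $\chi:=\lambda m_0+\Gamma$. On $\{m_0\ge0\}$ it equals $\lambda m_0$. On $\{m_0<0\}$ it is the binary entropy of $\lambda$ minus $\log2$, so $|\chi|\le2\lambda$ there. Hence $|\chi|\lesssim\Lambda\lc Y$, and
\begin{equation}\label{eq:case2}
Q\chi\ge P\chi-C\Lambda\lc\nu^{5/2}\delta_0\ge P\lambda m_0-C\Lambda\lc\nu^{5/2}\delta_0.
\end{equation}

\paragraph{Step 2: expansion.}
Take a $(1+\nu^2)\kappa$-admissible triple with $a>0$ whose loss is at most that of $(a_0,s_0,u_0)$. Suppose that
\[
r:=|\delta-\delta_0|+\Lambda|T-T_0|\le\delta_0/2.
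\]
Then $\delta\asymp\delta_0$, $T\le\omega$ and $r\le\omega$. Put $\tilde v:=\delta b\lambda/s_0$ and $v':=v-\tilde v$. Then $Tm=z+\delta\zeta+v'$, and
\[
\Delta=T(m-m_0)=\xi+v',\qquad\xi:=(\delta-\delta_0)\zeta-(T-T_0)m_0.
\]
By \eqref{eq:expand},
\begin{equation}\label{eq:main}
0\ge\big(-Q\lambda\xi+TQ\Gamma\big)-Q\lambda v'+QD.
\end{equation}
We bound the three terms from below.

\paragraph{Step 3: the linear term.}
The triple $(a,s,sb\lambda/s_0)$ is $\kappa_0$-admissible under $P$, and its margin is $m_0+\xi/T$. First-order optimality of $m_0$ gives $P\lambda\xi\le0$. We claim that
\begin{equation}\label{eq:term1}
-Q\lambda\xi+TQ\Gamma\ge-P\lambda\xi-C\lc\delta_0(\nu r+\nu^2\delta_0)\ge-C\lc\delta_0(\nu r+\nu^2\delta_0).
\end{equation}
The part involving $\zeta$ is covered by \eqref{eq:dev}. It remains to compare $(T-T_0)Q\lambda m_0+TQ\Gamma$ with $(T-T_0)P\lambda m_0$.
\begin{itemize}
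\item In Case 1, use \eqref{eq:case1}.
\item In Case 2 with $T\le T_0$, drop $\Gamma$ and use the last bound in \eqref{eq:dev}. The error is $O(\lc\nu^{5/2}\delta_0^2)$, because $|T-T_0|W\le T_0W=\omega\asymp\delta_0$.
\item In Case 2 with $T>T_0$, the expression is at least $(T-T_0)Q\chi$. Use \eqref{eq:case2}.
\end{itemize}

\paragraph{Step 4: curvature of the constraint.}
Since $\lambda=s_0\tilde v/(\delta b)$ and $v=\tilde v+v'$,
\[
-Q\lambda v'=\frac{s_0}{2\delta b}\big(Qv'^2+Q\tilde v^2-Qv^2\big).
\]
Admissibility and \eqref{eq:dev} give $Qv^2-Q\tilde v^2\le C\nu^2\kappa\delta^2$. By Lemma \ref{lem:orders}(b), $s_0/(\delta b)\asymp1/(T_0b)\asymp\lc/\kappa$. Hence
\begin{equation}\label{eq:term2}
-Q\lambda v'\ge c\lc\,Qv'^2/\kappa-C\lc\nu^2\delta_0^2.
\end{equation}

\paragraph{Step 5: curvature of the loss.}
Let $\mathcal I:=\{\lc/8\le\lambda\le\lc/4\}$. On $\mathcal I$ we have $m_0/\Lambda\in[1,3]$, $\ell''(m_0)=\lambda(1-\lambda)\gtrsim\lc$, and $0\le b\lambda/s_0\le C_1$ for a constant $C_1$. In terms of $X=m_0-b\lambda$, the set $\mathcal I$ is an interval inside $[-C_1s_0,CW]$. Its length is at least $\log2+b\lc/8\gtrsim W$. Define
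\[
B_1:=\mathcal I\cap\{C_1+1\le-g\le C_1+2\},\qquad B_2:=\mathcal I\cap\{4C_1+9\le-g\le4C_1+10\}.
\]
For each $g$ in these ranges, $z=T_0(X-s_0g)$ runs through an interval of length $\gtrsim\omega$ inside $[0,C]$. So $P(B_i)\gtrsim\omega$ by \eqref{eq:dens}. Since $n\omega\gtrsim p$, also $Q(B_i)\gtrsim\omega$.

Write
\[
\xi=-\frac{m_0}\Lambda\big((\delta-\delta_0)\varrho+\Lambda(T-T_0)\big),\qquad\varrho:=-\frac{\Lambda\zeta}{m_0}.
\]
We have $\varrho\in[1/3,C_1+2]$ on $B_1$ and $\varrho\in[C_1+3,4C_1+10]$ on $B_2$. These intervals are fixed, compact and disjoint, and a non-zero affine function has at most one root. By compactness and homogeneity, $|\xi|\ge cr$ throughout one of the two sets.

At each point of that set, either $|v'|\ge cr/2$ or $|\Delta|\ge cr/2$. Recall that $\kappa\lesssim\omega$ and $T,r\le\omega$. In the first case $\lc v'^2/\kappa\gtrsim\lc r^2/\omega$. In the second case $D\gtrsim\lc r^2/\omega$. Integrating over the set,
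\begin{equation}\label{eq:term3}
\lc\,Qv'^2/\kappa+QD\gtrsim\lc r^2.
\end{equation}

\paragraph{Step 6: conclusion.}
Insert \eqref{eq:term1}, \eqref{eq:term2} and \eqref{eq:term3} into \eqref{eq:main}, and divide by $\lc$. This gives
\[
r^2+Qv'^2/\kappa\lesssim\nu\delta_0r+\nu^2\delta_0^2.
\]
Therefore
\begin{equation}\label{eq:final}
r\lesssim\nu\delta_0,\qquad Qv'^2\lesssim\nu^2\kappa\delta_0^2.
\end{equation}
As $\nu$ is small, $r=\delta_0/2$ is impossible. By the segment argument with the reference $(a_0,s_0,u_0)$, every triple in (b) has $a>0$ and satisfies \eqref{eq:final}. This proves the bound on $\delta$.

If $s_0>1$, then $\delta_0\asymp\kappa$, and the bound on $1/\tau$ follows from \eqref{eq:convert} and \eqref{eq:final}.

If $s_0\le1$, we apply Lemma \ref{lem:length} with $q=\kappa$. Here $T_0\asymp\omega$, $\delta_0\asymp\sqrt{T_0\kappa}$ and $0\le\zeta-g\le b/s_0\lesssim s_0$. The functions $H'(m_0)$ and $H''(m_0)$ are $T_0$-local, and $0\le\partial m_0/\partial g\le s_0$. So Gaussian integration by parts gives
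\[
|PH'(m_0)\zeta|\lesssim s_0P|H''(m_0)|+s_0P|H'(m_0)|\lesssim s_0T_0=\delta_0.
\]
The remaining hypotheses follow from Lemma \ref{lem:kkt} and \eqref{eq:final}. Thus $|1/\tau-1/\tau_0|\lesssim\sqrt{T_0t/n}+\nu\kappa$. To finish, note that $T_0\lesssim\sigma+1/M+\kappa$ and $\sqrt{\kappa t/n}\lesssim\nu\kappa$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
\subsection{Proof of Theorem \ref{thm:rates}}
Let $q:=4\mu\ge(\sqrt d+\sqrt{2t})^2/n$ and $Q=P_n$. Take $T_0$ from Lemma \ref{lem:coarse}, and consider the stationary $q$-admissible triples with $P_n\ell(m)\le P_n\ell(z/T_0)$. With high probability, they all have $a>0$ and satisfy
\begin{equation}\label{eq:thm1}
\delta\lesssim\sqrt{\mu/\tau_M}+\mu,\qquad|1/\tau-1/\tau_M|\lesssim\sqrt{t/(n\tau_M)}+\mu.
\end{equation}
In case (ii) of Lemma \ref{lem:coarse} this is immediate, since $\delta$, $1/\tau$ and $1/\tau_M$ are all $O(\mu)$. In case (i), that lemma gives the first bound. The second follows from Lemma \ref{lem:length} with $\nu=1$, $\delta_0=0$, $\zeta=g$ and $v'=v$. Its hypotheses hold by Lemma \ref{lem:target}, by $PH'(z/T_0)g=0$, and by $P_nv^2\le q\delta^2\lesssim T_0q^2$.

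Let $A$ be the set of $(a,s)$ with $a>0$ that satisfy \eqref{eq:thm1} strictly, with doubled constants. Proposition \ref{prop:transfer} with the reference $(1/T_0,0,0)$ shows that $(\hat a,\hat s)\in A$ with high probability. Finally, $\|\hat\beta-\beta^*\|_2\le\tan\hat\theta=\hat s/\hat a$, and $1/\tau_M\asymp\sigma+1/M$. \qed

\subsection{Proof of Theorem \ref{thm:exact}}
The order of $\bar\theta$ is given by Lemma \ref{lem:orders}(a), since $\tan\bar\theta\lesssim1$.

Let $\rho=\sqrt{2t}$. As $\rho/\sqrt d\asymp\nu^{5/2}$ and $\nu$ is small,
\[
(1-\nu^2)\kappa\le\frac{(\sqrt d-4\rho)^2}n,\qquad\frac{(\sqrt d+\rho)^2}n\le(1+\nu^2)\kappa.
\]
So Proposition \ref{prop:sharp} with $Q=P_n$ verifies the hypotheses of Proposition \ref{prop:transfer}. Here $q=(1+\nu^2)\kappa$, and $A$ is defined by the bounds in Proposition \ref{prop:sharp}(b), made strict. With high probability,
\[
|\tan\hat\theta-\delta_0|\lesssim\nu\delta_0,\qquad|1/\hat\tau-1/\tau_0|\lesssim\sqrt{(\sigma+1/M)t/n}+\nu\kappa.
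\]

Now use Proposition \ref{prop:sharp} with $Q=P$. By its part (a), the triple $(a_0,s_0,u_0)$ is feasible for \eqref{eq:pop}. So the solution of \eqref{eq:pop} has at most the same loss, and it is stationary by Lemma \ref{lem:kkt}. By part (b), the last display also holds for $(\bar\theta,\bar\tau)$ in place of $(\hat\theta,\hat\tau)$.

The triangle inequality gives the claim for the length, and it gives $\tan\hat\theta/\tan\bar\theta=1+O(\nu)$. Since $\arctan$ is increasing and concave on $[0,\infty)$ and vanishes at $0$, we conclude that $\hat\theta/\bar\theta=1+O(\nu)$. \qed

\begin{thebibliography}{99}
\bibitem{Bach} F. Bach. Self-concordant analysis for logistic regression. \emph{Electron. J. Stat.} 4, 2010.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CS} E. Cand\`es and P. Sur. The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. \emph{Ann. Statist.} 48, 2020.
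\bibitem{CLM} H. Chardon, M. Lerasle and J. Mourtada. Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137, 2024.
\bibitem{CPZ} H. Chardon, R. Pathak and N. Zhivotovskiy. Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507, 2026.
\bibitem{CM} J. Chen and A. Mazumdar. Minimax optimal estimator and improved error rate for the MLE in logistic regression with Gaussian design. arXiv:2608.17260, 2026.
\bibitem{DKT} Z. Deng, A. Kammoun and C. Thrampoulidis. A model of double descent for high-dimensional binary linear classification. arXiv:1911.05822, 2019.
\bibitem{Gor} Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. In \emph{Geometric Aspects of Functional Analysis}, Springer, 1988.
\bibitem{HM} D. Hsu and A. Mazumdar. On the sample complexity of parameter estimation in logistic regression with normal design. \emph{COLT}, 2024.
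\bibitem{KB} T. Koriyama and P. C. Bellec. Phase transitions for the existence of unregularized M-estimators in single index models. \emph{ICML}, 2025. arXiv:2501.03163.
\bibitem{KG} F. Kuchelmeister and S. van de Geer. Finite sample rates for logistic regression with small noise or few samples. arXiv:2305.15991, 2023.
\bibitem{Long} P. M. Long. On the sample complexity of PAC learning half-spaces against the uniform distribution. \emph{IEEE Trans. Neural Netw.} 6, 1995.
\bibitem{MM} L. Miolane and A. Montanari. The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. \emph{Ann. Statist.} 49, 2021. Numbering as in arXiv:1811.01212.
\bibitem{MRSY} A. Montanari, F. Ruan, Y. Sohn and J. Yan. The generalization error of max-margin linear classifiers. arXiv:1911.01544, 2019.
\bibitem{RZH} S. Rosset, J. Zhu and T. Hastie. Margin maximizing loss functions. \emph{NeurIPS}, 2003.
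\bibitem{SAH} F. Salehi, E. Abbasi and B. Hassibi. The impact of regularization on high-dimensional logistic regression. \emph{NeurIPS}, 2019.
\bibitem{SC} P. Sur and E. Cand\`es. A modern maximum-likelihood theory for high-dimensional logistic regression. \emph{Proc. Natl. Acad. Sci. USA} 116, 2019.
\bibitem{TPT} H. Taheri, R. Pedarsani and C. Thrampoulidis. Sharp asymptotics and optimal performance for inference in binary models. arXiv:2002.07284, 2020.
\bibitem{TOH} C. Thrampoulidis, S. Oymak and B. Hassibi. Regularized linear regression: a precise analysis of the estimation error. \emph{COLT}, 2015.
\end{thebibliography}

\end{document}
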